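\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Renewal Proof of the Invariance Principle\\ for a Random Walk Among Moving Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk on $\Z^d$ is killed by a Poisson system of independently moving traps. Athreya, Drewitz and Sun used thermodynamic formalism to prove that, for $d\ge 6$, the walk conditioned on annealed survival obeys an invariance principle, and that the diffusion constant is positive for small killing rates. We give a short and elementary proof. Survival is replaced by the event that an auxiliary particle system is empty. This cuts the path into independent symmetric pieces, and time reversal shows that the pieces have finite variance. The same proof covers $d=5$ and gives a positive diffusion constant for every killing rate.
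\end{abstract}

\section{Introduction}

What does the path of a diffusing particle look like, given that it has survived for a long time among random traps? For immobile traps there is a detailed theory, see \cite{Sz98} and the survey \cite{ADS19}. For a Poisson system of moving traps, the decay of the survival probability was determined in \cite{DGRS12}, and inhomogeneous trap densities were recently treated in \cite{Ja26}. The surviving path is sub-diffusive in dimension one \cite{ADS17}. In dimensions $d\ge6$, Athreya, Drewitz and Sun \cite{ADS24} showed that it converges to a multiple of Brownian motion under diffusive scaling. The purpose of this article is to prove their theorem by elementary means.

\subsection{Model and Result}

Fix $\alpha,\rho,\kappa\in(0,\infty)$ and $\gamma\in[0,\infty)$. At time $0$, the sites of $\Z^d$ carry independent Poisson numbers of traps with mean $\alpha$. The traps perform independent simple symmetric random walks with jump rate $\rho$, and $\xi(t,x)$ counts those at site $x$ at time $t$. An independent simple symmetric random walk $X$, with $X_0=0$ and jump rate $\kappa$, is killed at rate $\gamma\xi(t,X_t)$. We write $\P$ and $\E$ for the joint law and expectation, $\E^\xi$ for the average over the traps with $X$ held fixed, and $|\cdot|$ for the Euclidean norm.

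The annealed survival probabilities with and without conditioning on $X$ are
\[
Z^\gamma_{t,X}:=\E^\xi\Big[\exp\Big\{-\gamma\int_0^t\xi(s,X_s)\dd s\Big\}\Big],\qquad Z_t^\gamma:=\E[Z^\gamma_{t,X}],
\]
and the law of $(X_s)_{s\le t}$ given survival up to time $t$ is
\[
P_t^\gamma(X\in\cdot):=\E\big[Z^\gamma_{t,X};\,X\in\cdot\,\big]\big/Z_t^\gamma .
\]
Let $p(s):=\max_x\P(Y_s=x)$ for a single trap $Y$ started at the origin. The local central limit theorem gives $p(s)\le C(1+s)^{-d/2}$, see \cite[Chapter 2]{LL10}. Hence
\begin{equation}\label{eq:K}
K:=\exp\Big\{\alpha\gamma^2\int_0^\infty s\,p(s)\dd s\Big\}<\infty\qquad\text{for }d\ge5 .
\end{equation}
This is the only restriction that we place on the dimension.

\begin{theorem}[Invariance Principle]\label{thm:main}
Let $d\ge5$ and $\gamma\in[0,\infty)$. There is a deterministic $\sigma\in(0,\infty)$ such that, as $t\to\infty$, the law of $(X_{st}/\sqrt t)_{s\in[0,1]}$ under $P_t^\gamma$ converges weakly on $D([0,1],\R^d)$ to that of $(\sigma B_s)_{s\in[0,1]}$, where $B$ is a standard Brownian motion in $\R^d$. Moreover, $\sigma^2\ge\kappa e^{-\alpha\gamma}/(dK)$.
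\end{theorem}

This contains \cite[Theorem 1.1]{ADS24}, which gives the convergence for $d\ge6$ and the positivity of $\sigma$ for small $\gamma$. Positivity for all $\gamma$ is conjectured there. So is the convergence for all $d\ge3$, and our argument says nothing about $d=3,4$.

\subsection{Novelty and Overview of Proof}

The proof in \cite{ADS24} extends the Ruelle-Perron-Frobenius theorem to a non-compact alphabet, derives a polynomial $L^2$ mixing rate, applies an invariance principle for stationary sequences, and then removes the boundary effects. Positivity of $\sigma$ is obtained by perturbing around $\gamma=0$. We use none of these steps. Our proof runs as follows.

\begin{enumerate}[(i)]
\item \emph{Renewal structure.} We let the walk emit auxiliary particles, called ghosts, which it can later reabsorb. The weight $Z^\gamma_{t,X}$ is exactly the probability that no ghost is alive at time $t$. Integer times without ghosts are regeneration times. After an exponential tilt, $P_t^\gamma$ becomes the law of a string of i.i.d.\ symmetric cycles, conditioned on an event whose probability is bounded below.

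\item \emph{Finite variance.} We know only that the length of a cycle has finite mean, so we cannot control its displacement by counting jumps. Instead, reversibility shows that the correlations between distinct increments of $X$ add up to minus a sum of squares. This bounds the variance with no mixing estimate.

\item \emph{Proof sketch for Theorem \ref{thm:main}.} Averaging over the signs of the cycles turns a characteristic function into a product of cosines. By the law of large numbers this product converges almost surely to a constant, so the conditioning in (i) has no effect. Tightness follows from (ii), and $\sigma>0$ because a cycle can have non-zero displacement.
\end{enumerate}
Apart from \eqref{eq:K}, we use only textbook facts. The most advanced is a moment criterion for weak convergence, which is stated in Section \ref{sec:proof}.

\subsection{Related Results in the Literature}

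Formula \eqref{eq:W} below is a time-reversed form of one in \cite[Section 2.1]{DGRS12}. The heat kernel estimate behind \eqref{eq:mult} also appears in \cite[Proposition 3.1 and Lemma 4.1]{ADS24}. We include the short proofs of both.

Regenerative representations of one-dimensional Gibbs states go back at least to Lalley \cite{La86}. The closest precedent for step (i) is the work of Mukherjee and Varadhan \cite{MV20} on the polaron, where the path regenerates whenever an auxiliary queue is empty. Betz and Polzer \cite{BP22} showed that the required tilt exists when the partition functions satisfy $Z_{2t}\le CZ_t^2$, and derived this bound from an integrability condition like \eqref{eq:K}. Lemmas \ref{lem:u} and \ref{lem:tilt} are the counterparts of these ideas in our model. Their results concern Brownian motion with a pair interaction, and they obtain finite variance and tightness from the Gaussian correlation inequality, which is not available here.

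Step (ii) adapts the classical fact that antisymmetric functionals of reversible Markov processes have negatively correlated increments, see De Masi, Ferrari, Goldstein and Wick \cite{DFGW89}. Redig \cite{Re94} used the reversibility of the traps to bound the survival probability. What we add is the ghost representation of the trapping weight, and a form of the negative correlation that holds directly for the killed walk on finite time intervals.

\medskip
\noindent{\bf Layout of the rest of the paper:} Section \ref{sec:renewal} constructs the renewal structure, Section \ref{sec:variance} bounds the variance, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. Throughout, $d\ge5$, and $C$ denotes a finite constant that depends only on $d,\alpha,\rho,\kappa,\gamma$ and may change from line to line.

\section{Renewal structure for the trapping problem}\label{sec:renewal}

We first show that the survival weight is multiplicative in time up to the factor $K$. We then introduce the ghosts and express $P_t^\gamma$ in terms of i.i.d.\ cycles.

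\subsection{Approximate multiplicativity}

Let $\E^Y_{r,x}$ denote the expectation over one trap $Y$ placed at $x$ at time $r$, with $X$ held fixed. For $0\le a\le b$, put
\[
W_{a,b}:=\E^\xi\Big[e^{-\gamma\int_a^b\xi(s,X_s)\dd s}\Big],\qquad
\ell(a,b):=\int_a^b1_{\{Y_s=X_s\}}\dd s,\qquad
v(a,b):=\E^Y_{a,X_a}\big[e^{-\gamma\ell(a,b)}\big].
\]
In particular $W_{0,t}=Z^\gamma_{t,X}$.

\begin{lemma}\label{lem:W}
For every path $X$ and all $0\le a\le b\le c$,
\begin{gather}
W_{a,b}=\exp\Big\{-\alpha\gamma\int_a^bv(r,b)\dd r\Big\},\label{eq:W}\\
W_{a,b}W_{b,c}\le W_{a,c}\le K\,W_{a,b}W_{b,c}.\label{eq:mult}
\end{gather}
\end{lemma}

\begin{proof}
The trap trajectories form a Poisson point process, so
\[
-\log W_{a,b}=\alpha\sum_{y}\E^Y_{0,y}\big[1-e^{-\gamma\ell(a,b)}\big]
=\alpha\gamma\int_a^b\sum_y\E^Y_{0,y}\big[1_{\{Y_r=X_r\}}e^{-\gamma\ell(r,b)}\big]\dd r .
\]
The last sum equals $v(r,b)$, by the Markov property at time $r$ and the identity $\sum_y\P^Y_{0,y}(Y_r=x)=1$. This proves \eqref{eq:W}. It follows that
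\[
\log\frac{W_{a,c}}{W_{a,b}W_{b,c}}=\alpha\gamma\int_a^b\big(v(r,b)-v(r,c)\big)\dd r .
\]
Here $0\le v(r,b)-v(r,c)\le\gamma\,\E^Y_{r,X_r}[\ell(b,c)]\le\gamma\int_{b-r}^\infty p(s)\dd s$. Integrating over $r\le b$ shows that the logarithm lies in $[0,\log K]$.
\end{proof}

By \eqref{eq:W}, we have $e^{-\alpha\gamma(b-a)}\le W_{a,b}\le1$, and $W_{a,b}$ is a function of the shifted path $(X_{a+s}-X_a)_{s\le b-a}$ alone. Weights of non-overlapping intervals are therefore independent under $\P$.

\begin{lemma}\label{lem:u}
There is $\lambda\in[0,\alpha\gamma]$ such that $u_t:=e^{\lambda t}Z_t^\gamma\in[1/K,1]$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Taking expectations in \eqref{eq:mult} gives $Z_s^\gamma Z_t^\gamma\le Z_{s+t}^\gamma\le KZ_s^\gamma Z_t^\gamma$. Also $e^{-\alpha\gamma t}\le Z_t^\gamma\le1$. By subadditivity, $\lambda:=-\lim_{t\to\infty}t^{-1}\log Z_t^\gamma$ exists and lies in $[0,\alpha\gamma]$. Now take $n$-th roots in $(Z_t^\gamma)^n\le Z_{nt}^\gamma\le(KZ_t^\gamma)^n$ and let $n\to\infty$.
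\end{proof}

We will use the normalized weights $w_{a,b}:=e^{\lambda(b-a)}W_{a,b}$. They also satisfy \eqref{eq:mult}, their mean is $u_{b-a}$, and $P_t^\gamma$ has density $w_{0,t}/u_t$ with respect to the law of the free walk.

\subsection{Ghosts and regeneration}

We enlarge the probability space as follows. \emph{Ghosts} are born at the points of a Poisson process on $(0,\infty)$ with rate $\alpha\gamma$, independent of $X$. A ghost born at time $r$ starts at $X_r$, moves like a trap, and dies at rate $\gamma$ while it shares a site with $X$. Given $X$ and the birth times, the ghosts are independent. Let $G_t$ be the number of ghosts alive at time $t$.

Given $X$, a ghost born at time $r\le t$ is alive at time $t$ with probability $v(r,t)$. So $G_t$ is conditionally Poisson with mean $\alpha\gamma\int_0^tv(r,t)\dd r$, and \eqref{eq:W} becomes
\begin{equation}\label{eq:dual}
\P(G_t=0\mid X)=W_{0,t}.
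\end{equation}
On the event $\{G_n=0\}$, the process $(X_{n+s}-X_n,G_{n+s})_{s\ge0}$ is built only from the increments of $X$ after time $n$ and from the ghosts born after time $n$. Given this event, it is therefore a copy of $(X,G)$, independent of the past. We call this \emph{regeneration}. Let
\[
\tau:=\inf\{n\in\{1,2,\dots\}:G_n=0\}.
\]
On $\{\tau<\infty\}$, we call $\mathcal C:=(\tau,(X_s,G_s)_{0\le s\le\tau})$ the first \emph{cycle}.

\begin{lemma}\label{lem:tilt}
We have $\E[e^{\lambda\tau};\tau<\infty]=1$ and $\mu:=\E[\tau e^{\lambda\tau};\tau<\infty]\le K$.
\end{lemma}

\begin{proof}
Let $f_k:=e^{\lambda k}\P(\tau=k)$. By \eqref{eq:dual}, $u_n=e^{\lambda n}\P(G_n=0)$. Regeneration then gives $u_n=\sum_{k=1}^nf_ku_{n-k}$ for $n\ge1$. For $q\in(0,1)$, this identity and Lemma \ref{lem:u} yield
\[
1-\sum_{k\ge1}f_kq^k=\Big(\sum_{n\ge0}u_nq^n\Big)^{-1}\in\big[1-q,\;K(1-q)\big].
\]
Letting $q\uparrow1$ gives $\sum_kf_k=1$. Hence $\sum_kf_k\frac{1-q^k}{1-q}\le K$, and letting $q\uparrow1$ again gives $\sum_kkf_k\le K$.
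\end{proof}

Thus $\E[e^{\lambda\tau};\tau<\infty,\,\mathcal C\in\cdot\,]$ is a probability distribution on cycles. Let $\Q$ be the law of the process $(X,G)$ obtained by concatenating i.i.d.\ cycles with this distribution, where each piece of $X$ starts at the endpoint of the previous one. Let $0=T_0<T_1<\cdots$ be the times that separate the cycles. They are exactly the integer zeros of $G$, and $\E_\Q[T_1]=\mu$. Write
\[
D_k:=X_{T_k}-X_{T_{k-1}},\qquad \nu(s):=\max\{k:T_k\le s\}.
\]
The law of a cycle does not change if we permute or reflect the coordinates of $X$ and keep $G$ as it is. In particular, for any fixed signs $\varepsilon_k\in\{\pm1\}$,
\begin{equation}\label{eq:signs}
\big(G,(\varepsilon_kD_k)_{k\ge1}\big)\ \text{ and }\ \big(G,(D_k)_{k\ge1}\big)\ \text{ have the same law under }\Q .
\end{equation}

\begin{proposition}\label{prop:rep}
For $t\ge0$, let $A_t:=\{G_s=0\text{ for all }s\in[t,\lceil t\rceil]\}$. For every measurable function $F\ge0$ of $(X_s)_{s\le t}$,
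\begin{equation}\label{eq:rep}
\E_\Q[F;A_t]=e^{-(\alpha\gamma-\lambda)(\lceil t\rceil-t)}\,\E[F\,w_{0,t}].
\end{equation}
Consequently $P_t^\gamma$ is the law of $(X_s)_{s\le t}$ under $\Q(\,\cdot\mid A_t)$, we have $\Q(A_t)\ge e^{-\alpha\gamma}/K$, and $\Q(G_n=0)=u_n$ for integer $n$.
\end{proposition}

\begin{proof}
Let $n=\lceil t\rceil$, so that $A_t\subset\{G_n=0\}$. Fix the set of integer zeros of $G$ in $[0,n]$. By regeneration, the weight under $\P$ of the path up to time $n$ is the product of the weights of its cycles. Under $\Q$, a cycle of length $k$ gains the factor $e^{\lambda k}$, and these factors multiply to $e^{\lambda n}$. Summing over the possible sets of zeros gives $\E_\Q[F;A_t]=e^{\lambda n}\E[F;A_t]$.

The event $A_t$ says that $G_t=0$ and that no ghost is born in $(t,n]$. So $\P(A_t\mid X)=W_{0,t}\,e^{-\alpha\gamma(n-t)}$ by \eqref{eq:dual}, which proves \eqref{eq:rep}. The remaining claims follow from \eqref{eq:rep} and Lemma \ref{lem:u}.
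\end{proof}

\section{A variance bound via time reversal}\label{sec:variance}

In this section we show that $D_1$ is square integrable under $\Q$, and that
\[
m_t:=\E\big[|X_t|^2\,w_{0,t}\big]
\]
grows at most linearly. Both facts come from the next lemma, whose proof uses the original traps and not the ghosts.

\begin{lemma}\label{lem:abel}
For all $q\in(0,1)$, we have $\sum_{n\ge1}q^nm_n\le C(1-q)^{-2}$.
\end{lemma}

\begin{proof}
Let $\Delta_i:=X_i-X_{i-1}$ and $c_{i,j,n}:=\E[\Delta_i\cdot\Delta_j\,w_{0,n}]$, so that $m_n=\sum_{i,j=1}^nc_{i,j,n}$. By \eqref{eq:mult}, $w_{0,n}\le K^2e^\lambda\,w_{0,i-1}w_{i,n}$. Independence and Lemma \ref{lem:u} then give $c_{i,i,n}\le K^2e^\lambda\kappa$. By Cauchy-Schwarz, the same bound holds for every $|c_{i,j,n}|$. So the series $\sum_{n}\sum_{i,j\le n}q^nc_{i,j,n}$ converges absolutely, and its terms with $i=j$ contribute at most $C(1-q)^{-2}$. It remains to show that
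\begin{equation}\label{eq:neg}
\sum_{1\le i<j\le n}q^nc_{i,j,n}\le0,
\end{equation}
where the sum runs over all three indices.

Fix $i<j\le n$. We view the system from the time $h:=(i+j-1)/2$, which lies midway between the two increments, and set
\[
X^\pm_s:=X_{h\pm s}-X_h,\qquad \xi^\pm(s,x):=\xi(h\pm s,X_h+x),\qquad \eta:=\xi(h,X_h+\cdot),
\]
with $s\le h$ for the minus sign. Because the trap kernel is symmetric, the traps at time $h$ form an i.i.d.\ Poisson field with mean $\alpha$, and from there each trap follows independent random walks forwards and backwards in time. This law is translation invariant, so after recentring at $X_h$ it is unchanged and still independent of $X$. Also, $X^+$ and $X^-$ are independent copies of $X$, up to the irrelevant values at jump times. Thus $\eta$ has the law of $\xi(0,\cdot)$. Given $\eta$, the pairs $(X^+,\xi^+)$ and $(X^-,\xi^-)$ are independent, and each evolves like $(X,\xi)$ started from $\xi(0,\cdot)=\eta$.

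Put $r:=(j-i+1)/2$, $a:=i-1$ and $b:=n-j$. Then $n=2r+a+b$,
\[
\Delta_i=-(X^-_r-X^-_{r-1}),\qquad \Delta_j=X^+_r-X^+_{r-1},
\]
and
\[
\int_0^n\xi(s,X_s)\dd s=\int_0^{r+a}\xi^-(s,X^-_s)\dd s+\int_0^{r+b}\xi^+(s,X^+_s)\dd s .
\]
Conditioning on $\eta$ therefore gives $c_{i,j,n}=-e^{\lambda n}\,\E[g_{r,a}\cdot g_{r,b}]$, where $g_{r,a}$ is the bounded random vector
\[
g_{r,a}:=\E\Big[(X_r-X_{r-1})\,e^{-\gamma\int_0^{r+a}\xi(s,X_s)\dd s}\,\Big|\,\xi(0,\cdot)\Big].
\]
As $(i,j,n)$ runs over the index set in \eqref{eq:neg}, the triple $(r,a,b)$ runs once over $\{1,\frac32,2,\dots\}\times\{0,1,2,\dots\}^2$. Let $z:=qe^\lambda$. For fixed $r$ and $L$, the terms with $a,b\le L$ add up to
\[
-z^{2r}\,\E\bigg[\Big|\sum_{a=0}^Lz^ag_{r,a}\Big|^2\bigg]\le0 .
\]
Letting $L\to\infty$ and summing over $r$ proves \eqref{eq:neg}.
\end{proof}

\begin{proposition}\label{prop:var}
The quantity $V:=\E_\Q[|D_1|^2]$ satisfies $\kappa e^{-\alpha\gamma}\le V<\infty$. Furthermore, $m_t\le Ct$ for all real $t\ge0$.
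\end{proposition}

\begin{proof}
Let $\delta_k:=\E_\Q[|D_1|^2;T_1=k]$, so that $V=\sum_k\delta_k$. On $\{G_n=0\}$ we have $X_n=\sum_{l\le\nu(n)}D_l$. By \eqref{eq:rep}, and by averaging over the signs in \eqref{eq:signs},
\begin{equation}\label{eq:conv}
m_n=\E_\Q\big[|X_n|^2;G_n=0\big]=\E_\Q\Big[\sum_{l\le\nu(n)}|D_l|^2;G_n=0\Big]
=\sum_{\substack{i,j\ge0,\ k\ge1\\ i+k+j=n}}u_i\,\delta_k\,u_j .
\end{equation}
In the last sum, the cycle being counted starts at time $i$, has length $k$, and is followed by complete cycles of total length $j$. Since $u_i\ge1/K$,
\[
\sum_{n}q^nm_n\ge K^{-2}(1-q)^{-2}\sum_kq^k\delta_k .
\]
Comparing with Lemma \ref{lem:abel} and letting $q\uparrow1$ gives $V<\infty$. For the lower bound, $V\ge\delta_1=m_1\ge e^{-\alpha\gamma}\E[|X_1|^2]=\kappa e^{-\alpha\gamma}$.

Since $u_i\le1$, \eqref{eq:conv} also gives $m_n\le nV$. For $n\le t<n+1$, we have $w_{0,t}\le e^\lambda w_{0,n}$. The increment $X_t-X_n$ is centred and independent of the path up to time $n$, so
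\[
m_t\le e^\lambda\big(m_n+\kappa(t-n)u_n\big)\le e^\lambda(V+\kappa)\,t.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Define $\sigma\geq 0$ by
\[
\sigma^2:=\frac{V}{d\mu}.
\]
By Lemma \ref{lem:tilt} and Proposition \ref{prop:var}, $\kappa e^{-\alpha\gamma}/(dK)\le\sigma^2<\infty$. The theorem follows from two lemmas, which we prove in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:fdd}
Under $P_t^\gamma$, the finite-dimensional distributions of $(X_{st}/\sqrt t)_{s\in[0,1]}$ converge to those of $(\sigma B_s)_{s\in[0,1]}$ as $t\to\infty$.
\end{lemma}

\begin{lemma}\label{lem:tight}
For all $0\le a\le b\le c\le t$, the expectation of $|X_b-X_a|^2|X_c-X_b|^2$ under $P_t^\gamma$ is at most $C(c-a)^2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the following case of \cite[Theorem 13.5]{Bi99}. Let $\chi^n$ be random elements of $D([0,1],\R)$ whose finite-dimensional distributions converge to those of a continuous process $\chi$. Suppose that
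\[
\E\big[|\chi^n_b-\chi^n_a|^2|\chi^n_c-\chi^n_b|^2\big]\le C(c-a)^2\qquad\text{for all $n$ and }0\le a\le b\le c\le1 .
\]
Then $\chi^n$ converges to $\chi$ in distribution.

Along any sequence $t_n\to\infty$, Lemmas \ref{lem:fdd} and \ref{lem:tight} verify these hypotheses for each coordinate of the rescaled path. The limits are continuous, so for each coordinate the uniform modulus of continuity at scale $\delta$ tends to $0$ in probability as $n\to\infty$ and then $\delta\downarrow0$. The same then holds for the $\R^d$-valued path, which is therefore tight in $D([0,1],\R^d)$. Lemma \ref{lem:fdd} identifies the limit as $\sigma B$.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:fdd} and \ref{lem:tight}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:fdd}]
By Proposition \ref{prop:rep}, we may work under $\Q(\,\cdot\mid A_t)$. This measure is bounded by $Ke^{\alpha\gamma}\Q$, so convergence to a constant in $\Q$-probability survives the conditioning.

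We first discard incomplete cycles. Let $M:=\sup_{s\le T_1}|X_s|$, which is finite $\Q$-almost surely. Summing over the value $j$ of $T_{\nu(s)}$ and using $u_j\le1$, we find
\[
\Q\big(|X_s-X_{T_{\nu(s)}}|>x\big)\le\sum_{0\le j\le s}u_j\,\Q(T_1>s-j,\,M>x)\le\E_\Q[T_1;M>x].
\]
The right-hand side does not depend on $s$, and it tends to $0$ as $x\to\infty$ because $\mu<\infty$. We may therefore replace $X_{st}$ by $\sum_{k\le\nu(st)}D_k$.

Fix $0=s_0<s_1<\dots<s_L\le1$ and $\theta_1,\dots,\theta_L\in\R^d$, and let $I_l:=\{k:\nu(s_{l-1}t)<k\le\nu(s_lt)\}$. The sets $I_l$ and the event $A_t$ depend only on $G$. Averaging over the signs in \eqref{eq:signs} thus gives
\begin{equation}\label{eq:cos}
\E_\Q\bigg[\exp\Big\{\frac{{\rm i}}{\sqrt t}\sum_{l=1}^L\sum_{k\in I_l}\theta_l\cdot D_k\Big\}\,\bigg|\,A_t\bigg]
=\E_\Q\bigg[\prod_{l=1}^L\prod_{k\in I_l}\cos\frac{\theta_l\cdot D_k}{\sqrt t}\,\bigg|\,A_t\bigg].
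\end{equation}
Lattice symmetry gives $\E_\Q[(\theta\cdot D_1)^2]=|\theta|^2V/d$. By the strong law of large numbers, $\Q$-almost surely $\nu(t)/t\to1/\mu$ and $|D_k|^2/k\to0$, and
\[
\frac1t\sum_{k\in I_l}(\theta_l\cdot D_k)^2\to\sigma^2|\theta_l|^2(s_l-s_{l-1}),\qquad
\max_{k\le\nu(t)}\frac{|D_k|}{\sqrt t}\to0 .
\]
Since $\log\cos x\sim-x^2/2$ as $x\to0$, the product in \eqref{eq:cos} converges $\Q$-almost surely to the constant
\[
\exp\Big\{-\frac{\sigma^2}{2}\sum_{l=1}^L|\theta_l|^2(s_l-s_{l-1})\Big\}.
\]
The product is bounded, so \eqref{eq:cos} has the same limit. This limit is the joint characteristic function of the increments of $\sigma B$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tight}]
By \eqref{eq:mult}, $w_{0,t}\le K^3w_{0,a}w_{a,b}w_{b,c}w_{c,t}$. The increments of $X$ on these four intervals are independent under $\P$, so the expectation in question is at most
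\[
\frac{K^3\,u_a\,m_{b-a}\,m_{c-b}\,u_{t-c}}{u_t}\le K^4\,m_{b-a}\,m_{c-b}\le C(c-a)^2,
\]
by Lemma \ref{lem:u} and Proposition \ref{prop:var}.
\end{proof}

\end{document}
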